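# On the Picard group of the stack of $G$-bundles over a curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth connected projective complex curve of any genus, and $G$ a simply connected simple complex algebraic group with Lie algebra $\mathfrak g$. The $G$-bundles on $X$ form a smooth algebraic stack $\mathcal M=\mathcal M_{G,X}$. In this note we compute its Picard group by an argument that is the same for all $G$ and uses no affine Lie algebra, central extension or conformal block.

A representation $\rho:G\to SL_r$ defines a determinant bundle $\mathcal D_\rho$ on $\mathcal M$. Its value on a $G$-bundle $E$ over $X\times S$ is $(\det R\,\mathrm{pr}_{S*}E(\rho))^{-1}$. Define $d(G)$ and $\rho(G)$ by the following table.

| $G$ | $A_r$ | $B_r\ (r\ge3)$ | $C_r$ | $D_r\ (r\ge4)$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
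| $d(G)$ | 1 | 2 | 1 | 2 | 6 | 12 | 60 | 6 | 2 |
| $\rho(G)$ | $\varpi_1$ | $\varpi_1$ | $\varpi_1$ | $\varpi_1$ | $\varpi_6$ | $\varpi_7$ | $\varpi_8$ | $\varpi_4$ | $\varpi_1$ |

**Theorem 1.1.—** *The group $\operatorname{Pic}(\mathcal M)$ is infinite cyclic, and it has a generator $\mathcal L$ such that $\mathcal L^{\otimes d(G)}\simeq\mathcal D_{\rho(G)}$.*

This theorem is due to Laszlo and Sorger [L-S] and Sorger [So], following work of Kumar, Narasimhan and Ramanathan [K-N-R]. The main difficulty is the existence of the root $\mathcal L$. For the classical groups and $G_2$ it is a determinant or a Pfaffian [L-S]. For the other groups, Sorger splits a central extension by means of the factorization and local freeness of the conformal blocks of $E_8$, and then restricts to subgroups.

There are also uniform constructions. Teleman's [T], the closest to ours, goes through the homotopy type of $\mathcal M$. Faltings [Fa] builds a line bundle on the affine Grassmannian and descends it; unlike ours, his proof works in every characteristic. Fringuelli and Viviani [F-V] descend from the stack of Borel bundles. For constructions by algebraic $K$-theory, see [Z].

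Our observation is that $\mathcal L$ need not be constructed. On a smooth complex variety, a line bundle has a $k$-th root as soon as its topological Chern class is divisible by $k$. Riemann–Roch gives the required divisibility, up to harmless torsion, for every family of $G$-bundles. So nothing has to be known about the cohomology or the homotopy type of $\mathcal M$. This is section 2, which relies on Bott's description of $\pi_3(G)$, Riemann–Roch and the Kummer sequence. The cohomology class used there is the familiar one of Atiyah and Bott [A-B].

If one quotes from [L-S] that $\operatorname{Pic}(\mathcal M)$ injects into the Picard group $\mathbb Z$ of the affine Grassmannian, as [So] does, section 2 is the whole proof. To be self-contained we prove the injectivity in section 3, from the Bruhat decomposition and two classical facts about $G$ over $\mathbb C(X)$. The ideas of that section are known. The use of Bott–Samelson varieties comes from Mathieu [Ma] and Faltings [Fa]. The tangent space argument and the passage to $G(\mathbb C(X))$ are in Heinloth [H], and the latter goes back to an idea of Drinfeld used in [L-S]. We arrange them so that neither the Drinfeld–Simpson theorem nor the normality of Schubert varieties is needed.

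## 2. Roots of the determinant bundle

Varieties are not assumed connected. Cohomology with coefficients in $\mathbb Z$, $\mathbb Q$ or $\mathbb Z/k$ is singular cohomology.

**(2.1)** *The class of degree four.* Fix a maximal torus and a Borel subgroup $B$ containing it. Let $\theta$ be the highest root and $\iota:SL_2\to G$ the corresponding homomorphism. The *Dynkin index* of $\rho$ is the integer
$$d_\rho=\tfrac12\sum_\lambda\langle\lambda,\theta^\vee\rangle^2,$$
where $\lambda$ runs over the weights of $\rho$ with multiplicity. The table records the classical values $d_{\rho(G)}=d(G)$. Indeed, for $G\ne E_8$ the nontrivial part of $\rho(G)\circ\iota$ consists of $d(G)$ copies of $\mathbb C^2$. For $E_8$ it consists of $\mathfrak{sl}_2$ and $56$ copies of $\mathbb C^2$, which gives $4+56=60$.

By a theorem of Bott ([B], [B-S]), $G$ is $2$-connected and $\iota$ induces an isomorphism on $\pi_3$. By the Hurewicz theorem, $\iota$ therefore induces an isomorphism
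$$H^4(BG,\mathbb Z)\xrightarrow{\ \sim\ }H^4(BSL_2,\mathbb Z)=\mathbb Z\,c_2 .$$
Let $c$ be the class that maps to $c_2$. Then
$$c_2(\rho)=d_\rho\,c.\tag{2.1.1}$$
It suffices to check this on $SL_2$, hence on its diagonal torus. There, with $u$ a generator of $H^2(B\mathbb C^*,\mathbb Z)$, the class $c$ becomes $-u^2$. The Chern roots of $\rho$ become the $\langle\lambda,\theta^\vee\rangle u$. Their sum is zero, so $c_2(\rho)$ becomes $-d_\rho u^2$.

**(2.2)** *Riemann–Roch.* Let $S$ be a smooth variety and $E$ a $G$-bundle on $X\times S$. Integration along $X$ gives an *integral* class
$$a(E)=\int_Xc(E)\in H^2(S,\mathbb Z).$$
The Grothendieck–Riemann–Roch theorem ([Fu], 15.2) states that
$$\operatorname{ch}\bigl(R\,\mathrm{pr}_{S*}E(\rho)\bigr)=\int_X\operatorname{ch}(E(\rho))\operatorname{td}(X).$$
Since $c_1(E(\rho))=0$, the degree four part of the integrand is $-c_2(E(\rho))$. By (2.1.1) we obtain
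$$c_1(\mathcal D_\rho|_S)=d_\rho\,a(E)\quad\text{in }H^2(S,\mathbb Q).\tag{2.2.1}$$

**(2.3)** *The degree of a line bundle on $\mathcal M$.* Let $x\in X$, put $W=\mathcal O(x)\oplus\mathcal O$, and let $\mathbb P^1$ be the variety of lines in the fibre $W_x$. On $X\times\mathbb P^1$, the sections of $W$ whose value along $\{x\}\times\mathbb P^1$ lies in the tautological line form a vector bundle $V$:
$$0\to V\to\mathrm{pr}_X^*W\to\mathcal O_{\{x\}\times\mathbb P^1}(1)\to0 .$$
Its determinant is trivial, so extending the structure group by $\iota$ gives a morphism $\ell_x:\mathbb P^1\to\mathcal M$. For $\mathcal N\in\operatorname{Pic}(\mathcal M)$ we put
$$\deg\mathcal N=\deg\ell_x^*\mathcal N .$$
This does not depend on $x$. Indeed, the same construction with the diagonal of $X\times X$ in place of $x$ maps a ruled surface over $X$ to $\mathcal M$, and the $\ell_x$ are the restrictions to its fibres.

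The exact sequence shows that $(\det R\,\mathrm{pr}_{\mathbb P^1*}V)^{-1}\simeq\mathcal O(1)$. So $c_2(V)$ has degree $1$, by (2.2.1) for $SL_2$. Now (2.2.1) for $G$ gives the formula of [K-N-R]:
$$\deg\mathcal D_\rho=d_\rho.\tag{2.3.1}$$

**(2.4)** *Two standard facts.*

*a)* *A line bundle on a smooth variety $S$ whose Chern class is divisible by $k$ in $H^2(S,\mathbb Z)$ is a $k$-th power in $\operatorname{Pic}(S)$.*

The Kummer sequence gives an exact sequence
$$\operatorname{Pic}(S)\xrightarrow{\ k\ }\operatorname{Pic}(S)\longrightarrow H^2_{\text{ét}}(S,\mu_k).$$
The comparison theorem ([Mi], III.3.12) identifies the last group with $H^2(S,\mathbb Z/k)$, and the last arrow becomes $c_1$ modulo $k$.

*b)* *If $\mathcal U=[Y/GL_N]$ with $Y$ a smooth variety, there are a smooth variety $S$ and a morphism $S\to\mathcal U$ inducing an isomorphism of Picard groups. Moreover, every line bundle on an open substack of $\mathcal U$ extends to $\mathcal U$.*

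This is the approximation device of Totaro and of Edidin and Graham [E-G]. Let $\Omega$ be the variety of $N\times(N+1)$ matrices of rank $N$, and put $S=(Y\times\Omega)/GL_N$. This is a Zariski locally trivial fibration over $\mathbb P^N$ with fibre $Y$, hence a smooth variety. It is also the complement of a closed subset of codimension $2$ in a vector bundle over $\mathcal U$, so $\operatorname{Pic}(S)=\operatorname{Pic}(\mathcal U)$. The same holds for an open substack of $\mathcal U$ and its inverse image in $S$. The second assertion follows, since line bundles extend from an open subset of a smooth variety.

**Proposition 2.5.—** *There is a line bundle of degree $1$ on $\mathcal M$.*

*Proof:* Fix $x\in X$ and a faithful representation $\rho$, and put $d=d_\rho>0$. Let $\mathcal U_n\subset\mathcal M$ be the open substack of bundles $E$ such that $E(\rho)(nx)$ is globally generated and has no $H^1$. These substacks increase and cover $\mathcal M$. Adding a basis of $H^0(X,E(\rho)(nx))$ gives the usual presentation $\mathcal U_n=[Y/GL_N]$, where $Y$ is a smooth variety, affine over an open subset of a Quot scheme.

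Choose $n$ such that $\mathcal U_n$ contains the image of $\ell_x$. Take $S\to\mathcal U_n$ as in (2.4 *b*), and let $E$ be the corresponding bundle on $X\times S$. By (2.2.1) there is an integer $m\ge1$ such that
$$c_1(\mathcal D_\rho^{\otimes m}|_S)=md\cdot a(E)\quad\text{in }H^2(S,\mathbb Z).$$
By (2.4 *a*) there is $\mathcal L\in\operatorname{Pic}(S)=\operatorname{Pic}(\mathcal U_n)$ with $\mathcal L^{\otimes md}\simeq\mathcal D_\rho^{\otimes m}$. By (2.3.1), $\ell_x^*\mathcal L$ has degree $1$. Using (2.4 *b*), extend $\mathcal L$ successively to $\mathcal U_{n+1},\mathcal U_{n+2},\dots$ These extensions glue to a line bundle of degree $1$ on $\mathcal M$. ∎

## 3. The Picard group of $\mathcal M_{G,X}$

**(3.1)** It remains to trivialize the line bundles of degree $0$. From now on, points are complex points. Put $K=\mathbb C(X)$. We use two classical facts.

*a)* Every $G$-bundle on $X$ is trivial over $K$ (Tsen's theorem and [St1], 1.9).

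*b)* The abstract group $G(K)$ is perfect. Indeed, as $G$ is simply connected, $G(K)$ is generated by the root subgroups [St2], hence by images of the perfect group $SL_2(K)$.

For $x\in X$, let $\mathcal O_x$ be the completed local ring and $K_x$ its field of fractions. The affine Grassmannian $\mathcal Q_x=G(K_x)/G(\mathcal O_x)$ is an increasing union of projective schemes. For a finite set $\Sigma\subset X$, the product $\prod_{x\in\Sigma}\mathcal Q_x$ classifies the pairs $(E,t)$ consisting of a $G$-bundle and a trivialization off $\Sigma$. This is formal gluing at each point of $\Sigma$ ([L-S], §3).

Let $\mathcal Q$ be the union of these products, $o$ its base point, and $\pi:\mathcal Q\to\mathcal M$ the map that forgets $t$. Let $\mathbf G$ be the group of families $(g_x)\in\prod_xG(K_x)$ with $g_x=1$ for almost all $x$. It acts transitively on the points of $\mathcal Q$. The group $G(K)$ acts diagonally on $\mathcal Q$, by $\gamma(E,t)=(E,\gamma t)$.

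**(3.2)** *Bott–Samelson varieties.* Let $I\subset\mathbf G$ be the subgroup of families such that each $g_x$ lies in $G(\mathcal O_x)$ and reduces to an element of $B$. To each pair $i=(x,j)$, with $j$ a vertex of the affine Dynkin diagram, correspond a simple reflection $s_i$ and a subgroup $P_i=I\sqcup Is_iI$, with $P_i/I\simeq\mathbb P^1$. The Bruhat decomposition of Iwahori and Matsumoto [I-M], applied to each factor $G(K_x)$, gives the following.

*a)* The $P_i$ generate $\mathbf G$.

*b)* The group $\mathbf G$ is the union of the $IvI$, for $v$ in the Weyl group generated by the $s_i$. If $s_iv$ is longer than $v$, then $Is_iIv\subset Is_ivI$.

The map $P_i/I\to\mathcal M$, $p\mapsto\pi(po)$, is constant for $j\neq0$, since $P_i$ then fixes $o$. For the affine vertex $j=0$ it is $\ell_x$. Indeed, if $z$ is a coordinate at $x$, then $P_i/I$ is swept out by the elements
$$\iota\begin{pmatrix}a&z^{-1}b\\ zc&d\end{pmatrix},\qquad\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SL_2(\mathbb C),$$
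and the matrices on the left move $\mathcal O_x^2$ through the lattices strictly between $W(-x)$ and $W$.

To a word $w=(i_1,\dots,i_n)$ we attach
$$Z_w=P_{i_1}\times^I\cdots\times^IP_{i_n}/I,\qquad f_w:Z_w\to\mathcal Q,\quad[p_1,\dots,p_n]\mapsto p_1\cdots p_n\,o .$$
We call $[1,\dots,1]$ the origin; for the empty word, $Z_w$ is a point. Forgetting $p_n$ makes $Z_w$ a $\mathbb P^1$-bundle over $Z_{(i_1,\dots,i_{n-1})}$, with the section $p_n=1$. So $Z_w$ is smooth, connected and projective.

By *a)*, the images of the $f_w$ cover $\mathcal Q$. Moreover, for $g\in\mathbf G$ the map $gf_w$ factors through some $f_{w'w}$: write $g$ as a product of elements of the $P_i$ and use them as the first coordinates.

**Lemma 3.3.—** *The nonempty fibres of $f_w$ are connected.*

*Proof:* We use induction on the length of $w$, the empty word being clear. Write $w=(i,w')$, and let $F$ be the image of $f_{w'}$, which is stable under $I$. The first coordinate maps the projective scheme $f_w^{-1}(q)$ onto the closed set
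$$C=\{pI\in P_i/I\ :\ p^{-1}q\in F\}.$$
The fibres are the $f_{w'}^{-1}(p^{-1}q)$, which are connected by induction. So it suffices to show that $C$ is connected.

By (3.2 *b*) we can write $q=p_0vo$ with $p_0\in P_i$ and $s_iv$ longer than $v$. If $pI\ne p_0I$, then $p^{-1}p_0\in Is_iI$, so $p^{-1}q$ lies in the single orbit $Is_ivo$. If this orbit is not contained in $F$, then $C\subset\{p_0I\}$. If it is, then $C$ contains the complement of $p_0I$ and, being closed, is the whole line. ∎

**Lemma 3.4.—** *The open subsets of the $Z_w$ on which $\pi f_w$ is smooth form an atlas of $\mathcal M$.*

*Proof:* Let $E$ be a $G$-bundle on $X$. By (3.1 *a*) it comes from a point $(E,t)=go$ with $g\in\mathbf G$. Fix $x\in X$. Since $X\smallsetminus\{x\}$ is affine, the Čech map
$$\mathfrak g\otimes K_x\overset{t}{\simeq}\operatorname{ad}(E)\otimes K_x\longrightarrow H^1(X,\operatorname{ad}E)$$
is onto. Let $e\in\mathfrak g$ be a highest root vector. Its conjugates under $G(K_x)$ span $\mathfrak g\otimes K_x$ over $\mathbb C$. Indeed, they include $h^2e$ for all $h\in K_x^*$, the squares span $K_x$, and the $G$-orbit of $e$ spans $\mathfrak g$.

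Choose conjugates $\xi_k=\operatorname{Ad}(g_k)e$, $1\le k\le n$, whose classes span $H^1(X,\operatorname{ad}E)$. The family
$$\mathbb A^n\to\mathcal Q,\qquad(u_1,\dots,u_n)\mapsto\exp(u_1\xi_1)\cdots\exp(u_n\xi_n)\,go$$
then has surjective Kodaira–Spencer map at $0$. We have $\exp(u_k\xi_k)=g_k\exp(u_ke)g_k^{-1}$ with $\exp(u_ke)\in I$. Writing $g$ and the $g_k^{\pm1}$ as products of elements of the $P_i$, we see that the family factors through some $f_w$. So the Kodaira–Spencer map of the smooth variety $Z_w$ is surjective at a point over $E$, and $\pi f_w$ is smooth there. ∎

**Proposition 3.5.—** *A line bundle $\mathcal N$ of degree $0$ on $\mathcal M$ is trivial.*

*Proof:* We first show, by induction on the length of $w=(i_1,\dots,i_n)$, that $\mathcal N_w=(\pi f_w)^*\mathcal N$ is trivial. The fibre of $Z_w\to Z_{(i_1,\dots,i_{n-1})}$ over the origin maps to $\mathcal M$ by a constant map or by some $\ell_x$. So $\mathcal N_w$ has degree $0$ on this fibre, hence on all fibres. It is therefore the pullback of its restriction to the section $p_n=1$, which is trivial by induction.

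Fix a nonzero vector in $(\pi^*\mathcal N)_o$. Let $\sigma_w$ be the unique section of $\mathcal N_w$ with this value at the origin; it vanishes nowhere. By lemma 3.3 the fibres of $f_w$ are connected and projective, so $\sigma_w$ is constant on them. Any two varieties $Z_w$ and $Z_{w'}$ embed in $Z_{ww'}$ by setting the other coordinates equal to $1$. By uniqueness, $\sigma_{ww'}$ restricts to $\sigma_w$ and $\sigma_{w'}$. Thus each point $(E,t)$ of $\mathcal Q$ determines a nonzero vector
$$\sigma(E,t)\in\mathcal N_E,$$
and these vectors form a regular section on every $Z_w$.

Next we show that $\sigma(E,t)$ does not depend on $t$. Let $\gamma\in G(K)$ and let $w$ be a word. Let $g\in\mathbf G$ have component $\gamma$ at the poles of $\gamma$ and at the points of $X$ occurring in $w$, and component $1$ elsewhere. Then $\gamma f_w=gf_w$, which factors through some $f_{w'w}$. So $(E,t)\mapsto\sigma(E,\gamma t)$ is also a regular section of $\mathcal N_w$. Its ratio to $\sigma_w$ is a constant $\chi(\gamma)\in\mathbb C^*$. This constant can be read off at the origin, so it is independent of $w$. Hence
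$$\sigma(E,\gamma t)=\chi(\gamma)\,\sigma(E,t)\quad\text{for all }(E,t).$$
It follows that $\chi$ is a homomorphism, and $\chi=1$ by (3.1 *b*). Any two trivializations of $E$ over $K$ differ by an element of $G(K)$. So we have vectors $\sigma(E)\in\mathcal N_E$ which are preserved by all isomorphisms of $G$-bundles.

Finally, let $U\to\mathcal M$ be the atlas of lemma 3.4. On $U$, the vectors $\sigma(E)$ form a regular section of $\mathcal N$ without zeros. Its two pullbacks to $U\times_{\mathcal M}U$ agree at every point, by what we have just shown. They are therefore equal, because $U\times_{\mathcal M}U$ is smooth, hence reduced. The section descends to $\mathcal M$ and trivializes $\mathcal N$. ∎

**(3.6)** *Proof of theorem 1.1:* By propositions 2.5 and 3.5, $\deg:\operatorname{Pic}(\mathcal M)\to\mathbb Z$ is an isomorphism. Let $\mathcal L$ be the line bundle of degree $1$. By (2.3.1), $\mathcal D_\rho\simeq\mathcal L^{\otimes d_\rho}$ for every representation $\rho$. For $\rho=\rho(G)$ the exponent is $d(G)$, by (2.1). ∎
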